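\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage[square]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mc}{\mathcal{C}}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\slink}{slink}
\DeclareMathOperator{\ID}{ID}

\numberwithin{equation}{section}

\title{From the pigeonhole principle to Schur positivity:\\ a short proof of a theorem of Roberts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Roberts defined three refinements of dual equivalence on standard Young tableaux. He proved that if the fundamental quasisymmetric generating function of a union of classes is symmetric, then its Schur coefficients count the superstandard tableaux in the union. We give a short, self-contained proof for all three relations. In suitable coordinates, the generator of the finest relation acts on $j$ integers lying in $j-1$ disjoint intervals, and it exchanges the two that share an interval. The proof uses neither composition Schur functions nor the theorem of Egge, Loehr, and Warrington, which becomes a corollary.
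\end{abstract}

\section{Introduction}

A symmetric function that arises in combinatorics is often much easier to expand in fundamental quasisymmetric functions than in Schur functions. Macdonald polynomials and plethysms are standard examples (see \citep{HHL} and \citep{LW}). It is therefore useful to have conditions under which the Schur expansion can be read from the fundamental expansion without cancellation.

In this paper, we give a short proof of one such criterion, due to \citet{Roberts}. Its starting point is the expansion from \citep{Gessel84},
\begin{equation}\label{gessel}
s_\lambda=\sum_{T\in\SYT(\lambda)}F_{\ID(T)},
\qquad\text{where}\qquad
F_A=\sum_{\substack{t_1\le\dots\le t_n\\ t_v<t_{v+1}\text{ for }v\in A}}x_{t_1}\cdots x_{t_n}.
\end{equation}
Here $\SYT(\lambda)$ is the set of standard Young tableaux of shape $\lambda\vdash n$, and $\ID(T)$ is the inverse descent set of $T$. Let $\SYT(n)$ be the set of all standard Young tableaux with $n$ cells. The \emph{superstandard tableau} $U_\lambda$ has $1,\dots,\lambda_1$ in its first row, the next $\lambda_2$ integers in its second row, and so on. Roberts introduced three shape-preserving equivalence relations $\equiv^0$, $\equiv^1$, and $\equiv^2$, recalled in Definition~\ref{relations}, and proved the following.

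\begin{thm}[{\citealp[Thm.~1.1]{Roberts}}]\label{main}
Fix $k\in\{0,1,2\}$, and let $\mc$ be a disjoint union of $\equiv^k$ classes in $\SYT(n)$, with repeated classes allowed. If $f=\sum_{T\in\mc}F_{\ID(T)}$ is symmetric, then
\[
f=\sum_{\lambda\vdash n}c_\lambda s_\lambda,
\]
where $c_\lambda$ is the number of times $U_\lambda$ occurs in $\mc$.
\end{thm}

The original proof has two main parts. The first is a theorem of \citet{ELW}: a symmetric function is unchanged if each $F_\alpha$ in its fundamental expansion is replaced by the composition Schur function $s_\alpha$. Short proofs of this were later given by \citet{GR} and \citet{Gessel19}, and \citet{OSSZ} found another way to pass between the two expansions. The second part shows that the unwanted $s_\alpha$ cancel within each class. Roberts tracks two indices through a case analysis of the generators $\slink_*$ and $\slink$ of $\equiv^0$ and $\equiv^1$. He then proves that the generators commute, and obtains the sign of $\slink_*$ from the parity of a chain of $\slink$ moves. The later papers do not address this part. In particular, Gessel's involution changes adjacent parts of the descent composition, and so does not preserve the $\equiv^0$ classes.

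Our proof rests on one observation, Lemma~\ref{swap}. After the length of the $r$th run of a tableau is shifted by $r$, the inequalities defining a tableau place $j$ integers in $j-1$ disjoint intervals, and $\slink_*$ exchanges the two that share an interval. It is then immediate that $\slink_*$ is a sign-reversing involution. This replaces both parts above: a few lines of linear algebra give the case $k=0$, and the case $k=1$ follows by watching a single block of cells.

Several ingredients are borrowed. The maps are those of Roberts, as are the choice of induction parameter in Proposition~\ref{zero one} and the reduction to two rows in Proposition~\ref{one two}. The idea of applying a cancellation to all of $\SYT(\lambda)$ and then using linearity is from \citep{Gessel19}. Shifting parts and cancelling by a transposition is the classical technique of alternants (see \citep[Ch.~I]{Macdonald}, and \citep{Loehr} for a version with abaci). Our contribution is the description of $\slink_*$ by intervals and the shorter argument that it allows.

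The paper is organized as follows. Section~\ref{prelim} fixes notation, Section~\ref{tableaux} defines the relations and proves Theorem~\ref{main}, and Section~\ref{perms} transfers the result to permutations. Section~\ref{composition} deduces the theorem of Egge, Loehr, and Warrington.

\section{The three relations}

\subsection{Preliminaries}\label{prelim}

Besides (\ref{gessel}), we use two standard facts about functions of degree $n$: the $F_A$ are linearly independent, and the $s_\lambda$ are a basis of the symmetric functions. All three are in \citep[Ch.~7]{Stanley}.

Diagrams are in French notation, with row $1$ at the bottom. The \emph{reading word} of a tableau lists the rows from top to bottom, each from left to right. For $T\in\SYT(n)$, the set $\ID(T)$ consists of the entries $v$ such that $v+1$ precedes $v$ in the reading word. Equivalently, $v+1$ lies in a column weakly left of $v$. Cutting $1,\dots,n$ after each element of $\ID(T)$ produces the \emph{runs} of $T$. Their lengths form a composition $\beta(T)=(\beta_1,\dots,\beta_\ell)$, and we also write $F_{\beta(T)}$ for $F_{\ID(T)}$.

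Give the \emph{label} $r$ to each cell of the $r$th run. The labeling is semistandard, meaning that rows weakly increase and columns strictly increase, and it satisfies
\begin{equation}\label{Q}
\text{for each $r<\ell$, the leftmost $r+1$ is weakly left of the rightmost $r$.}
\end{equation}
Conversely, a semistandard labeling that uses $1,\dots,\ell$ and satisfies (\ref{Q}) comes from exactly one standard tableau: number the cells labeled $1$ from left to right, then those labeled $2$, and so on. These labelings are called unstandard tableaux in \citep{Roberts} and quasi-Yamanouchi tableaux in \citep{AS}. We identify $T$ with its labeling, and reserve the word \emph{entry} for the numbers $1,\dots,n$. The superstandard tableaux are those in which every label $r$ lies in row $r$, and $\beta(U_\lambda)=\lambda$.

For $2\le v\le n-1$, the \emph{elementary dual equivalence} $d_v$ of \citet{Haiman} is the involution on $\SYT(\lambda)$ that exchanges the following subwords of the reading word:
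\[
(v,\,v-1,\,v+1)\leftrightarrow(v+1,\,v-1,\,v),
\qquad
(v,\,v+1,\,v-1)\leftrightarrow(v-1,\,v+1,\,v).
\]
It fixes $T$ if none of these occurs. Note that when $d_v(T)\ne T$, one of $\ID(T)$ and $\ID(d_v(T))$ contains $v$. We need only the two-row case of Haiman's transitivity theorem.

\begin{lem}[{\citealp[Prop.~2.4]{Haiman}}]\label{two rows}
If $\lambda\vdash n$ has at most two rows, then $d_2,\dots,d_{n-1}$ connect $\SYT(\lambda)$.
\end{lem}

\begin{proof}
By induction, tableaux with $n$ in the same cell are connected. If $n$ can lie in either row, then $\lambda_1>\lambda_2\ge1$, so some tableau has $n$ at the end of row $2$ and $n-2,n-1$ at the end of row $1$. Applying $d_{n-1}$ moves $n$ to row $1$.
\end{proof}

\subsection{The relations on tableaux}\label{tableaux}

Suppose that $T$ is not superstandard, and write $\beta=\beta(T)$. Let $j\ge2$ be the smallest label that occurs outside its own row, and let $\mu$ be the shape filled by the labels $1,\dots,j$. By (\ref{Q}), some $j$ lies above a $j-1$, so $\mu$ has exactly $j$ rows. For $r<j$, row $r$ of $\mu$ consists of $\beta_r$ labels $r$ followed by labels $j$. Row $j$ of $\mu$ consists of labels $j$. Moreover,
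\begin{equation}\label{interlace}
\mu_{r+1}\le\beta_r\le\mu_r\quad(1\le r<j),
\qquad\qquad
\mu_j<\beta_j\le\mu_1.
\end{equation}
The inequalities on the left say exactly that a labeling of $\mu$ of this form is semistandard. Those on the right hold because some $j$ lies outside row $j$ and no column contains two $j$'s.

Let $\Sigma$ be the set of cells below row $j$ that are labeled $j-1$ or $j$. By (\ref{interlace}), these cells lie in distinct columns, and the reading word visits them from left to right. The first $\mu_j$ of them lie directly beneath row $j$ of $\mu$, and the last is the rightmost $j$ of $T$.

\begin{dfn}[{\citealp[Defs.~2.3, 2.5, 2.12]{Roberts}}]\label{relations}
The maps $\slink$ and $\slink_*$ fix superstandard tableaux. On any other $T$, they act as follows.
\begin{itemize}
\item To form $\slink(T)$, label the first $\beta_j-1$ cells of $\Sigma$ by $j-1$, and label the remaining $p=\beta_{j-1}-\mu_j+1$ cells of $\Sigma$ by $j$.
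\item Let $i$ be least such that $\mu_{i+1}\le\beta_j+i-j$. To form $T^*=\slink_*(T)$, refill row $i$ of $\mu$ with $\beta_j+i-j$ labels $i$ followed by labels $j$.
\end{itemize}
For any $T\in\SYT(n)$ and $2\le v\le n-2$, let $d_v^R(T)=T$ if $v+1\in\ID(T)\cap\ID(d_v(T))$, and let $d_v^R(T)=d_v(T)$ otherwise. The equivalence relations $\equiv^0$, $\equiv^1$, and $\equiv^2$ are generated by $\slink_*$, by $\slink$, and by the $d_v^R$, respectively.
\end{dfn}

\begin{remark}
Roberts describes $\slink_*$ as assigning to run $i$ the first $\beta_j+i-j$ cells of runs $i$ and $j$ below row $j$. The count must begin in row $i$, since no higher cell can carry the label $i$. We will see that $\beta_j+i-j\le\mu_i$, so the count also ends in row $i$, and his rule is the one above. Figure~\ref{example} gives an example.
\end{remark}

\begin{figure}[ht]
\ytableausetup{smalltableaux,aligntableaux=center}
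\[
\begin{array}{ccc}
\ytableaushort{3,23,111{\mathbf{3}}333}&\overset{\slink_*}{\longleftrightarrow}&\ytableaushort{3,23,111{\mathbf{1}}333}\\[4ex]
\downarrow{\scriptstyle\slink}&&\downarrow{\scriptstyle\slink}\\[1ex]
\ytableaushort{3,22,111{\mathbf{2}}223}&\overset{\slink_*}{\longleftrightarrow}&\ytableaushort{3,22,111{\mathbf{1}}223}
\end{array}
\]
\caption{At upper left, $j=3$ and $\mu=(7,2,1)$. In the notation of Lemma~\ref{swap}, $(a_1,a_2,a_3)=(2,-1,3)$, $I_1=[1,6]$, and $I_2=[-1,0]$, so $i=1$. The bold cell is the block $D$ of Proposition~\ref{zero one}.}\label{example}
\end{figure}

Both maps change labels only inside $\mu$. A semistandard relabeling of $\mu$ by $1,\dots,j$ preserves (\ref{Q}) provided that all of $1,\dots,j$ remain in column $1$ and the rightmost $j$ does not move. This shows that $\slink(T)$ is a tableau. Indeed, $\beta_j-1\ge\mu_j$, so the cells directly beneath row $j$ of $\mu$ keep the label $j-1$, and $p\ge1$, so the last cell of $\Sigma$ keeps the label $j$. The corresponding check for $T^*$ is part of our main lemma.

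\begin{lem}\label{swap}
Suppose that $T$ is not superstandard, and put $a_r=\beta_r-r$. Then $T^*$ is a tableau with the same $j$, $\mu$, and $i$ as $T$, and $T^{**}=T$. Passing from $T$ to $T^*$ exchanges $a_i$ and $a_j$ and fixes every other $a_r$.
\end{lem}

\begin{proof}
The integer intervals
\[
I_r=[\,\mu_{r+1}-r,\ \mu_r-r\,],\qquad 1\le r<j,
\]
partition $[\,\mu_j-j+1,\ \mu_1-1\,]$, since $I_{r+1}$ ends just before $I_r$ begins. By (\ref{interlace}), $a_r\in I_r$ for each $r<j$, and $a_j$ also lies in one of these intervals. The definition of $i$ asks for the least index with $\min I_i\le a_j$. Thus
\[
\text{$I_i$ is the interval that contains $a_j$.}
\]
The new labeling has $a_j+i$ labels $i$, and hence $a_i+j$ labels $j$, so $a_i$ and $a_j$ have been exchanged. As both lie in $I_i$, the inequalities (\ref{interlace}) still hold. The new labeling is therefore semistandard with the same $j$, $\mu$, and $i$, and a second exchange restores $T$.

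It remains to check (\ref{Q}). The labels $1,\dots,j$ are still in column $1$. The $j$'s of $T$ lie in distinct columns, so the rightmost is in column at least $a_j+j>a_j+i$, and it is still labeled $j$ in $T^*$. By symmetry, the rightmost $j$ of $T^*$ is labeled $j$ in $T$. So the rightmost $j$ has not moved.
\end{proof}

Lemma~\ref{swap} is all that the case $k=0$ requires. The next two propositions reduce the other cases to it.

\begin{prop}\label{zero one}
For every $T$, we have $T\equiv^1T^*$.
\end{prop}

\begin{proof}
We may assume that $T^*\ne T$ and, after interchanging the two if necessary, that $a_i<a_j$. Then $T$ and $T^*$ differ only on the nonempty block $D$ of cells in row $i$ and columns $\beta_i+1,\dots,a_j+i$. This block is labeled $j$ in $T$ and $i$ in $T^*$.

We use induction on $j-i$. If $j-i=1$, then $\Sigma$ begins with row $i$ of $\mu$ and $\beta_j-1=a_j+i\le\mu_i$, so $\slink(T)=T^*$.

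Let $j-i>1$. Then $T^*$ has the same $p$ as $T$, and its set $\Sigma$ is that of $T$ with $D$ removed. For $T$, the last $p$ cells of $\Sigma$ follow $\beta_j-1$ others, so they lie in columns at least $\beta_j$, to the right of $D$. They are therefore also the last $p$ cells for $T^*$. Hence $S=\slink(T)$ and $S'=\slink(T^*)$ differ only on $D$, which is labeled $j-1$ in $S$ and $i$ in $S'$.

The smallest label of $S$ outside its own row is thus $j-1$, and $a_{j-1}(S)=(\beta_j-1)-(j-1)=a_j$. The shape $\nu$ filled by the labels $1,\dots,j-1$ of $S$ contains $D$ and lies in $\mu$, so
\[
\nu_{i+1}\le\mu_{i+1}\le a_j+i\le\nu_i.
\]
This says that $a_{j-1}(S)$ lies in the $i$th interval of $S$. So $\slink_*$ acts on $S$ by giving the label $i$ to $D$, that is, $S^*=S'$. By induction, $T\equiv^1S\equiv^1S'\equiv^1T^*$.
\end{proof}

\begin{prop}\label{one two}
For every $T$, we have $T\equiv^2\slink(T)$.
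\end{prop}

\begin{proof}
We may assume that $T$ is not superstandard. Let $x+1,\dots,x+N$ be the entries of runs $j-1$ and $j$. In both $T$ and $\slink(T)$, they fill $\Sigma$ and row $j$ of $\mu$, and they increase along $\Sigma$. Straighten $\Sigma$ into a single row beneath row $j$, and subtract $x$ from these entries. This preserves their reading order, and gives two standard tableaux of the same two-row shape, both with $N$ at the end of the bottom row. By Lemma~\ref{two rows}, applied with $N$ deleted, these tableaux are connected by $d_2,\dots,d_{N-2}$.

The corresponding moves $d_v$, with $x+2\le v\le x+N-2$, carry $T$ to $\slink(T)$. At every step, the entries $x+1,\dots,x+N$ are read as one increasing word followed by another. If one of these moves differed from $d_v^R$, then the tableau before or after it would have both $v$ and $v+1$ in its inverse descent set. Its reading word would contain $v+2,v+1,v$ in this order, which is impossible within two increasing words.
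\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
Let $m(T)$ be the number of times $T$ occurs in $\mc$. By Propositions~\ref{zero one} and~\ref{one two}, $m(T^*)=m(T)$ for each of the three values of $k$.

Work in the exterior algebra of a real vector space with basis $\{e_a\colon a\in\mathbb{Z}\}$. Define a linear map $L$ on the span of the $F_\alpha$, for compositions $\alpha=(\alpha_1,\dots,\alpha_\ell)$ of $n$, by
\[
L(F_\alpha)=e_{\alpha_1-1}\wedge e_{\alpha_2-2}\wedge\dots\wedge e_{\alpha_\ell-\ell}.
\]
For a partition the subscripts strictly decrease, so the $L(F_\lambda)$ with $\lambda\vdash n$ are linearly independent. If $T$ is not superstandard, then Lemma~\ref{swap} gives $L(F_{\beta(T^*)})=-L(F_{\beta(T)})$, which is zero when $T^*=T$. These terms therefore cancel, leaving
\[
L(f)=\sum_{\lambda\vdash n}m(U_\lambda)\,L(F_\lambda).
\]
The same cancellation in (\ref{gessel}) gives
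\begin{equation}\label{L Schur}
L(s_\lambda)=L(F_\lambda).
\end{equation}
Since $f$ is symmetric, we may write $f=\sum_\lambda b_\lambda s_\lambda$, and then $L(f)=\sum_\lambda b_\lambda L(F_\lambda)$. Comparing coefficients yields $b_\lambda=m(U_\lambda)$.
\end{proof}

\begin{remark}
The proof applies unchanged to any real weights $m(T)$ that are constant on classes.
\end{remark}

\subsection{The relations on permutations}\label{perms}

The RSK correspondence sends $\pi\in S_n$ to a pair $(P(\pi),Q(\pi))$ of standard tableaux of the same shape, and $\ID(\pi)=\ID(P(\pi))$ (see \citep[Ch.~7]{Stanley}). Following Roberts, write $\pi\equiv^k\pi'$ when $P(\pi)\equiv^kP(\pi')$ and $Q(\pi)=Q(\pi')$. His applications to shifted dual equivalence use the theorem in the following form.

\begin{cor}[{\citealp[Cor.~2.18]{Roberts}}]
Fix $k\in\{0,1,2\}$, and let $\mc\subset S_n$ be a union of $\equiv^k$ classes. If $\sum_{\pi\in\mc}F_{\ID(\pi)}$ is symmetric, then its coefficient of $s_\lambda$ is the number of $\pi\in\mc$ with $P(\pi)=U_\lambda$.
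\end{cor}

\begin{proof}
The map $P$ sends each class of permutations bijectively onto a class of tableaux and preserves $\ID$. Apply Theorem~\ref{main} to the disjoint union of the images.
\end{proof}

\section{Extending to composition Schur functions}\label{composition}

We close by recovering the result on which the original proof depended. For a composition $\alpha$ with $\ell$ parts, let $s_\alpha=\det(h_{\alpha_r-r+c})_{r,c=1}^{\ell}$, where $h_t$ is the complete homogeneous symmetric function, $h_0=1$, and $h_t=0$ for $t<0$. When $\alpha$ is a partition, this is the usual Schur function by the Jacobi--Trudi identity.

\begin{cor}[\citealp{ELW}, as formulated in \citealp{GR}]
If $f=\sum_{\alpha\vDash n}c_\alpha F_\alpha$ is symmetric, then $f=\sum_{\alpha\vDash n}c_\alpha s_\alpha$.
\end{cor}

\begin{proof}
Determinants are alternating in their rows, so there is a linear map $J$ with $J(e_{a_1}\wedge\dots\wedge e_{a_\ell})=\det(h_{a_r+c})_{r,c=1}^{\ell}$. The composite $JL$ sends $F_\alpha$ to $s_\alpha$. By (\ref{L Schur}), it fixes every $s_\lambda$, and so it fixes $f$.
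\end{proof}

\end{document}
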